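\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Char}{\mathrm{Char}}

\begin{document}

\title{Coisotropic deformations of smooth algebraic varieties\\ of arbitrary dimension and genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of coisotropic deformations is studied for an arbitrary smooth linearly normal variety $X$ of dimension $r$, degree $d$ and codimension at least two. For a nonspecial curve of genus $g$ they depend on $2d+2g-2$ functions of three variables. For a nonspecial scroll over a curve they depend on $(r+1)d$ functions of $r+1$ variables. If $X$ is neither a curve nor a scroll, only functions of at most $r$ variables can occur, and this bound is sharp. In this case every component of the characteristic variety of the deformation equations lies in a tangent space of $X$. The corresponding results for affine varieties are proved as well.
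\end{abstract}

\section{Introduction}

Families of algebraic curves underlie the Whitham hierarchies and most known dispersionless integrable equations \cite{Kr,TT}. Konopelchenko and Magri \cite{KM} obtained such equations by requiring that the relations of a deformed associative algebra generate a Poisson ideal. Konopelchenko and Ortenzi \cite{KO} imposed the same condition on the ideal of a deformed algebraic variety. They called such deformations coisotropic, and the resulting differential equations the central system (CS). For a list of particular varieties they identified the CS with the dKP, WDVV, dispersionless Toda and other equations, and for an elliptic space curve they found a five-component ``genus 1 KP system''. In general the CS is overdetermined. It is then not clear whether it is compatible, how many solutions it has, or which varieties lead to systems like these.

The number of solutions is known for some rational varieties, in the homogeneous version of the problem. Bryant \cite{Br} found four functions of three variables for the twisted cubic. Ferapontov and Kruglikov \cite{FK1} proved that the rational normal curve of degree $d$ gives $2d-2$ functions of three variables, a count announced earlier by Bryant. In \cite{FK2} they found $9$ and $12$ functions of three variables for involutive fields of the rational normal scrolls $S_{1,2}$ and $S_{2,2}$. Merkulov \cite{Me} described coisotropic fields of flag varieties by Legendre moduli spaces, and located the obstructions to their flatness in the groups $H^1(X,L\otimes S^m(J^1L)^*)$, $L=\cO(1)$. Rigidity theorems for related cone structures, whose fibres have one fixed generic projective type, are proved in \cite{FrK}.

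Here we consider all smooth linearly normal varieties of positive dimension and codimension at least two, and let their moduli vary. We determine the number of solutions for nonspecial curves of any genus and for nonspecial scrolls of any dimension over them. The counts quoted above are special cases. We also prove a converse: all varieties other than curves and scrolls have fewer deformations, and each component of their characteristic variety is linearly degenerate. The cohomology groups that we use are Merkulov's, and solutions are built by the regluing method of twistor theory \cite{Pe,Br,TT}. The converse rests on a theorem in projective geometry (Proposition \ref{geom}), about divisors along which the tangent spaces pass through a fixed point.

Section 2 contains the definitions and the main theorem, and section 3 treats the linearized CS. Curves are studied in section 4, varieties of higher dimension in section 5, and scrolls in section 6. Section 7 shows that the general bound is attained.

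\section{Coisotropic deformations of projective and affine varieties}

All objects are complex and holomorphic. Let $V=\CC^{n+1}$ have coordinates $p_0,\dots,p_n$. The deformation parameter is $x=(x_0,\dots,x_n)\in V^*$, with $x(p)=\sum x_ip_i$, and the Poisson bracket on $V^*\times V$ is the canonical one.

Throughout, $X\subset\PP(V)$ is a smooth connected projective variety of dimension $r\geq1$, degree $d$ and codimension at least two. We assume that $V^*\to H^0(X,\cO(1))$ is bijective. We call $X$ \emph{nonspecial} if $H^1(X,\cO(1))=0$. For $r\ge2$ we call $X$ a \emph{scroll} if it is a $\PP^{r-1}$-bundle over a smooth curve and its fibres, the rulings, are linear subspaces.

\begin{definition}
A deformation of $X$ is a germ at $x=0$ of a holomorphic family of smooth subvarieties $X_x\subset\PP(V)$ with $X_0=X$. It is coisotropic if
\[
\Gamma=\{(x,p)\mid p\ne0,\ [p]\in X_x\}
\]
is a coisotropic submanifold, that is, if $\{f_i,f_j\}|_\Gamma=0$ for local equations $f_i$ of $\Gamma$. These conditions form the CS.
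\end{definition}

A submanifold covered by Lagrangian submanifolds is coisotropic. All our solutions will be verified in this way.

We treat two settings together, distinguished by $\ep\in\{0,1\}$.

\emph{Projective setting, $\ep=0$.} The family depends on all of $x$. We put $U=V$.

\emph{Affine setting, $\ep=1$.} The family is independent of $x_0$. We put $U=\{p_0=0\}\subset V$. Setting $p_0=1$ gives the definition of \cite{KO} for the affine variety $X\setminus\PP(U)\subset\CC^n$. If $r\geq2$, we assume that $\PP(U)$ is transversal to $X$. If $r=1$, it may cut out any divisor $m_1P_1+\dots+m_\ell P_\ell$, with distinct $P_i$, and deformations must preserve the multiplicities $m_i$. This is the situation in the dKP and genus 1 KP examples of \cite{KO}.

In both settings $S^jU$ is the space of homogeneous polynomials of degree $j$ in the admitted variables. Deformations are considered up to the changes
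\begin{equation}\label{triv}
x\mapsto x+a_2(x)+a_3(x)+\cdots,\qquad a_j\in S^jU\otimes V^*,
\end{equation}
lifted canonically to $p$. For $\ep=1$ these combine changes of $x_1,\dots,x_n$ with shifts of $(p_1,\dots,p_n)$ by a gradient.

A deformation is a germ of a map to the Hilbert scheme; for affine curves the points $P_i$ are marked. The $k$-jets of such maps that satisfy the CS modulo terms of order $k$ in $x$ form an affine scheme $\cS_k$ of finite type. Let $J_k\subset\cS_k$ be the Zariski closure of the set of jets of holomorphic coisotropic deformations. Let $G_k$ be the group of $(k+1)$-jets of the changes (\ref{triv}), and put
\[
\mu_k=\dim J_k-\dim G_k .
\]
By Lemma \ref{count} below, the stabilizers have bounded dimension. So $\mu_k$ is the number of moduli of $k$-jets, up to a bounded error.

\begin{definition}
The coisotropic deformations of $X$ depend on $a$ functions of $b$ variables if $\mu_k=a\,k^b/b!+O(k^{b-1})$. They are unobstructed if every $\cS_k$ is smooth and each of its points is the jet of a holomorphic coisotropic deformation.
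\end{definition}

Finally, linearize the CS at the constant family. Its \emph{characteristic variety} $\Char\subset\PP(U)$ consists of those $\xi$ for which there is a plane wave solution $e^{x(\xi)}\phi$ that is not induced by a plane wave change of variables.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(a)] Let $X$ be a nonspecial curve of genus $g$. Its coisotropic deformations are unobstructed and depend on $\nu$ functions of $3-\ep$ variables, where
\[
\nu=2d+2g-2\quad(\ep=0),\qquad \nu=d+\ell+2g-2\quad(\ep=1).
\]
\item[(b)] Let $X$ be a nonspecial scroll over a curve of genus $g$. Its coisotropic deformations depend on $(r+1)d$ functions of $r+1-\ep$ variables. They are unobstructed if $r\geq3$ or $g\geq1$.
\item[(c)] Let $r\geq2$ and let $X$ not be a scroll. Then $\mu_k=O(k^{r-\ep})$, and every irreducible component of $\Char$ lies in an embedded tangent space of $X$. The order $k^{r-\ep}$ is attained for every $r\geq2$. If $\cO(1)$ is a product of two very ample line bundles, then $\mu_k$ is bounded.
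\item[(d)] For nonspecial $X$, some irreducible component of $\Char$ spans $\PP(U)$ if and only if $X$ is a curve or a scroll.
\end{enumerate}
\end{theorem}

\section{Linearization of the central system}

Let $\hT\subset V\otimes\cO_X$ be the bundle of tangent spaces to the cone over $X$, so that $\TT_y=\PP(\hT_y)$ is the embedded tangent space at $y$. Put $\cN=(V\otimes\cO_X)/\hT$. The normal bundle of $X$ is $\cN(1)$. Let $\cT$ and $\cN_U$ be the kernel and the image of $U\otimes\cO_X\to\cN$. We get an exact sequence of vector bundles
\[
0\to\cT\to U\otimes\cO_X\to\cN_U\to0,\qquad \mathrm{rank}\,\cT=r+1-\ep .
\]
Here $\cN_U=\cN$, except for affine curves tangent to $\PP(U)$.

First-order deformations of $X$ are the sections of $\cN_U(1)$. This includes the exceptional case: a variation preserves $m_i$ exactly when its $p_0$-component vanishes to order $m_i-1$ at $P_i$, and $p_0(\hT)=\cO(-\sum(m_i-1)P_i)$.

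Write $\bar\xi\in H^0(\cN_U)$ for the image of $\xi\in U$, and $E_i$ for the basis vectors of $V$. An infinitesimal deformation $\phi(x)\in H^0(\cN_U(1))$ replaces a local equation $f(p)$ by $f-t\,df(\phi)$, where $t^2=0$. The bracket of two such equations is $-t\,(df_1\wedge df_2)(\sum_i E_i\wedge\partial\phi/\partial x_i)$. Hence the linearized CS is
\begin{equation}\label{lin}
\delta\phi:=\sum_{i\ge\ep}\bar E_i\wedge\frac{\partial\phi}{\partial x_i}=0 .
\end{equation}
Let $Z_j\subset S^jU\otimes H^0(\cN_U(1))$ be its space of solutions of degree $j$. The changes (\ref{triv}) give the solutions $\delta h=\sum\bar E_i\,\partial h/\partial x_i$ with $h\in S^{j+1}U\otimes H^0(\cO(1))$. Put
\[
Q_j=Z_j/\delta(S^{j+1}U\otimes V^*),\qquad q_j=\dim Q_j .
\]

At a point $y$, the operator $\delta$ is the de Rham differential along the affine subspaces of $U^*$ parallel to $\cT_y^\perp$. By the polynomial Poincar\'e lemma, the sheaf of local solutions of (\ref{lin}) of degree $j$ is $(S^{j+1}U\otimes\cO(1))/(S^{j+1}\cT)(1)$. Its cohomology sequence gives
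\begin{equation}\label{H1}
0\to Q_j\to H^1(X,(S^{j+1}\cT)(1))\to S^{j+1}U\otimes H^1(X,\cO(1)).
\end{equation}
A solution given on an open cover by $\delta h_\alpha$ goes to the cocycle $h_\beta-h_\alpha$.

We shall use the second fundamental form $\II$. Lift the point $y$ locally to $V$, and identify $T_yX$ with $\hT_y/\CC y$. If a local section $\zeta$ of $\hT$ has class $v\in T_yX$, then
\[
\II(u,v)=\partial_u\zeta \bmod \hT .
\]
This form is symmetric. By Zak's theorem \cite[Ch.~I]{Za}, the Gauss map $y\mapsto\TT_y$ of a smooth nonlinear projective variety is finite. Thus on a dense Zariski open set $X^\circ$ one has $\II(\cdot,v)\neq0$ for all $v\neq0$.

The section $\bar\xi$, viewed in $\cN$, vanishes at $y$ when $\xi\in\TT_y$. Its derivative there is $-\II(\cdot,v)$, where $v$ is the class of $\xi$. In particular $\bar\xi\ne0$ for $\xi\ne0$. Let $D_\xi$ be the divisorial part of the zero scheme of $\bar\xi\in H^0(\cN_U)$.

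\begin{lemma}\label{char}
One has
\[
\Char=\{\xi\in\PP(U)\mid h^0(\cO(D_\xi)(1))>n+1\}.
\]
For large $j$, the number $q_j$ is a polynomial in $j$ of degree $\dim\Char$, and it is zero if $\Char$ is empty. Moreover, $H^0(S^m\cT\otimes\cL)=0$ for each line bundle $\cL$ and all large $m$.
\end{lemma}

\begin{proof}
Consider a homogeneous system with constant coefficients. The graded dual of its space of polynomial solutions is the cokernel of the transposed symbol, a finitely generated module over $S(U^*)$. The fibre at $\xi$ of the associated sheaf on $\PP(U)$ is dual to the kernel of the symbol at $\xi$.

The operator $\delta$ on $H^0(\cL)$-valued functions has the injective symbol $\sigma\mapsto\sigma\bar\xi$. Its solutions of degree $m$ form $H^0(S^m\cT\otimes\cL)$. This proves the last assertion.

Let $\mathcal G$ be the sheaf of the system (\ref{lin}). The equation $\bar\xi\wedge\phi=0$ means that $\phi=\sigma\bar\xi$ with $\sigma\in H^0(\cO(D_\xi)(1))$, and changes of variables correspond to $\sigma\in V^*$. This gives the formula for $\Char$. It also shows that the transpose $\mathcal G\to V\otimes\cO(1)$ of $h\mapsto\delta h$ is surjective, hence locally split. Its kernel is therefore supported exactly on $\Char$. For large $j$, the Hilbert polynomial of this kernel equals $q_j$.
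\end{proof}

\begin{lemma}\label{count}
\begin{enumerate}
\item[(i)] One has $\mu_k\leq q_1+\dots+q_k$. The dimensions of the stabilizers of $G_k$ on $\cS_k$ are bounded by a constant $c=c(X,U)$.
\item[(ii)] Let a coisotropic deformation depend holomorphically on finitely many parameters $s$, and be the constant family at $s=0$. If its first $s$-derivatives there span a $\rho$-dimensional subspace of $Q_1\oplus\dots\oplus Q_k$, then $\mu_k\geq\rho-c$.
\item[(iii)] If for every $k$ there is such a family for which the derivatives span the whole space, then the deformations are unobstructed.
\end{enumerate}
\end{lemma}

\begin{proof}
The dilations $X_x\mapsto X_{tx}$ preserve coisotropy and contract $\cS_k$ to the constant jet as $t\to0$. So every irreducible component of $\cS_k$ contains this jet. The Zariski tangent space there is $Z_1\oplus\dots\oplus Z_k$, which gives the inequality in (i).

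The stabilizer of the constant jet has dimension at most $c=\sum_{m\ge2}h^0((S^m\cT)(1))$, which is finite by Lemma \ref{char}. Dilations normalize $G_k$, so by semicontinuity the same bound holds at every jet.

Composing the family in (ii) with $G_k$ gives a holomorphic map to $J_k$ of rank at least $\rho+\dim G_k-c$. This proves (ii).

In case (iii) the differential of this map is onto the Zariski tangent space of $\cS_k$. Hence $\cS_k$ is smooth at the constant jet, and the image contains a neighbourhood of it. Dilations carry this neighbourhood over all of $\cS_k$.
\end{proof}

\section{Deformations of curves of arbitrary genus}

Let $X=C$ be a nonspecial curve and $L=\cO(1)$. The bundle $\hT=(J^1L)^*$ has degree $-(2d+2g-2)$. For $\ep=1$, the line bundle $\cT$ is the kernel of the surjection $\hT\to\cO(-\sum(m_i-1)P_i)$. So $\deg\cT=-\nu$ in both settings. By (\ref{H1}), Lemma \ref{char} and Riemann--Roch, for large $j$
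\begin{equation}\label{qcurve}
q_j=\begin{cases}\nu\binom{j+2}{2}-(n+1)(j+2),&\ep=0,\\[2pt] \nu(j+1)-(n+1),&\ep=1.\end{cases}
\end{equation}
By Lemma \ref{count}, part (a) will follow once any finite set of classes in the spaces $Q_j$ is realized by a family of solutions. We construct this family by regluing. For rational curves the underlying contact geometry is that of \cite{Br}.

\medskip\noindent\emph{Gluing data.}
Take a coordinate disc $|\lambda|<3$ in $C$ and trivialize $L$ over it. For $\ep=1$ choose the disc away from the $P_i$ and trivialize by $p_0$. The sets $C_+=\{|\lambda|<2\}$ and $C_-=C\setminus\{|\lambda|\leq1\}$ are Stein. So every class in $H^1((S^m\cT)(1))$ is represented by a section over the annulus $C_+\cap C_-$.

Regard $x\in V^*$ as a section $x(\lambda)$ of $L$. The fibre $\hT_\lambda$ is spanned by the functionals $x(\lambda)$ and $x'(\lambda)$, and for $\ep=1$ the fibre $\cT_\lambda$ is spanned by $x'(\lambda)$. A representative therefore has the form $h(\lambda,x(\lambda),x'(\lambda))$. Here $h(\lambda,w,z)$ is a homogeneous polynomial of degree $m\geq2$ in $(w,z)$, independent of $w$ if $\ep=1$.

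The total space of $J^1L$ is a contact threefold with local contact form $dw-z\,d\lambda$. The function $h$ generates the contact vector field
\[
-h_z\,\partial_\lambda+(h-zh_z)\,\partial_w+(h_\lambda+zh_w)\,\partial_z .
\]
Given representatives $h_1,\dots,h_N$, let $\Phi_s$ be the time-one flow generated by $\sum s_ah_a$, for small $s$. Since all degrees are at least two, $\Phi_s$ fixes the zero section and acts trivially on its normal bundle. Shrink $C_\pm$ slightly, and glue neighbourhoods of the zero section over them by $\Phi_s$. We obtain a holomorphic family of contact threefolds $Y_s$. Each contains $C$ as a Legendrian curve with normal bundle $J^1L$.

\medskip\noindent\emph{Legendrian curves.}
We use Kodaira's theorem with parameters \cite{Ko1,Ko2}. Suppose that a compact curve in the central fibre of a holomorphic family of manifolds has normal bundle with $H^1=0$. Then the nearby compact curves in the fibres form a manifold, submersive over the base, whose vertical tangent spaces are the spaces of sections of the normal bundles.

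The theorem applies because $J^1L$ is an extension of $L$ by $K_C\otimes L$, and both have $H^1=0$. Restrict the contact form, with values in the contact line bundle, to each nearby curve. This gives a section of a vector bundle over the manifold of curves, with fibre $H^0(K_C\otimes L)$ at $C\subset Y_0$. Its vertical derivative there is
\[
H^0(J^1L)\to H^0(K_C\otimes L),\qquad (w,z)\mapsto dw-z\,d\lambda .
\]
This map is surjective, as one sees by taking $w=0$, and its kernel is $V^*$. Thus the Legendrian curves near $C$ in $Y_s$ form a manifold $M_s$, holomorphic in $s$, with $T_CM_s=V^*$.

Choose coordinates $x\in V^*$ on $M_s$ that are holomorphic in $s$, vanish at $C$ and induce this identification. For $s=0$ let $x$ correspond to the graph of $j^1x$. Over $C_\pm$ the curve with coordinates $x$ is the 1-jet of a section $w^\pm(x,\lambda;s)$ of $L$. These sections solve the nonlinear Riemann--Hilbert problem
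\begin{equation}\label{RH}
\Phi_s(\mathrm{graph}\;j^1w^+)=\mathrm{graph}\;j^1w^- .
\end{equation}

\medskip\noindent\emph{The deformation.}
Define
\begin{equation}\label{Gamma}
\Gamma_s=\{(x,\ \kappa\,d_xw^\pm(x,\lambda;s))\mid \kappa\ne0\}.
\end{equation}
The two charts agree, because $d_xw^\pm$ is the value of the contact form on the variation of the curve. At $x=0$ the fibre of $\Gamma_s$ is the cone over $C$, so nearby fibres are cones over smooth embedded curves. For fixed $(\lambda,\kappa)$, formula (\ref{Gamma}) gives the graph of a differential, which is Lagrangian. Hence $\Gamma_s$ is coisotropic.

If $\ep=1$, translation by $j^1p_0$ commutes with $\Phi_s$. It induces a vector field on $M_s$ equal to $\partial/\partial x_0$ at $C$, and we choose the coordinates so that this holds everywhere. Then $\partial w^\pm/\partial x_0$ is the fixed section $p_0$ of $L$. So $\Gamma_s$ is independent of $x_0$, and the multiplicities $m_i$ are preserved.

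At $s=0$ we have $w^\pm=x(\lambda)$. Let a dot denote $\partial/\partial s_a$ at $s=0$. By (\ref{Gamma}) the infinitesimal deformation is $\delta\dot w^\pm$, and (\ref{RH}) gives
\[
\dot w^--\dot w^+=h_a(\lambda,x(\lambda),x'(\lambda)).
\]
Its class in (\ref{H1}) is therefore $[h_a]$. Together with (\ref{qcurve}), this proves Theorem \ref{main}(a). The proof of Lemma \ref{count} also shows that every truncated solution of the CS comes from (\ref{RH}), up to a dilation and a change (\ref{triv}).

\medskip
For the affine twisted cubic of \cite{KO} one has $(d,g,\ell)=(3,0,1)$ and $\nu=2$, the number of Cauchy data of the dKP equation. For the elliptic space curve of \cite{KO} one has $(d,g,\ell)=(4,1,1)$ and $\nu=5$, the number of fields of the genus 1 KP system. More generally, take any curve of genus $g$, a point $P$ on it, and $d\geq\max(2g+1,g+3)$. A basis $1,p_1,\dots,p_n$ of $H^0(\cO(dP))$ then gives an unobstructed CS in $n=d-g$ variables, whose solutions depend on $d+2g-1$ functions of two variables.

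Nonspeciality cannot be dropped. Let $\ep=0$ and $H^1(L)\neq0$. The set $\Char$ lies in the tangent surface of $C$. A general point $\xi$ of this surface lies on just one tangent line, since the general Gauss fibre of the surface is a line \cite{Za}. So $D_\xi$ is a single general point $P$. As $P$ is not a base point of $K_C\otimes L^{-1}$, we have $h^0(L(P))=h^0(L)$. Thus $\dim\Char\leq1$ and $\mu_k=O(k^2)$. A projective curve therefore has deformations depending on functions of three variables exactly when it is nonspecial.

\section{Deformations of varieties of higher dimension}

Let $r\geq2$. Call $(\xi,D)$ a \emph{tangency pair} if $\xi\in\PP(V)$, $D\subset X$ is a prime divisor, and $\xi\in\TT_y$ for all $y\in D$. By Lemma \ref{char}, every point of $\Char$ occurs in such a pair. The degree of $D$ is bounded, since the derivatives along $\xi$ of the equations of $X$ vanish on $D$ but do not all vanish on $X$. So tangency pairs form finitely many irreducible algebraic families.

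Call a pair \emph{ordinary} if $X$ is a scroll, $D$ is a ruling and $\xi\in D$. Otherwise call it \emph{exceptional}. A scroll has only one system of rulings. For $r\geq3$ this holds because $\PP^{r-1}$ has no nonconstant map to a curve. For $r=2$, all lines of a second system would meet two fixed lines of the first, and $X$ would lie in a $\PP^3$.

Let $\Sigma$ be the closure of the set of points $\xi$ that occur in exceptional pairs.

\begin{proposition}\label{geom}
Every irreducible component of $\Sigma$ is contained in $\TT_b$ for some $b\in X$.
\end{proposition}

\begin{proof}
The component is the closure of the set of points $\xi$ of one irreducible family of exceptional pairs. Let $\PP(\Lambda)$ be its linear span. We may assume that it is not a point.

Finitely many points of an irreducible quasi-projective variety lie on an irreducible curve. So the family contains a curve whose points $\xi$ still span $\PP(\Lambda)$. Complete and normalize this curve. We obtain a smooth projective curve $B$, points $\xi(t)$ and divisors $D_t$ for $t\in B$, with $\xi(t)\in\TT_y$ for all $y\in D_t$. For general $t$ the pair $(\xi(t),D_t)$ is exceptional.

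If the $D_t$ have a common point $b$, then $\PP(\Lambda)\subset\TT_b$ and we are done. Suppose that they have none. Then the total space $\mathcal D\subset B\times X$ is finite over $X$, and a general $D_t$ contains no prescribed subvariety. In particular, the numerical class $D$ of $D_t$ is nef. We exclude $D^r>0$ and $D^r=0$ in turn.

\medskip\noindent\emph{Step 1: $D^r>0$.}
Shrink $X^\circ$ so that $\mathcal D$ is \'etale over it. Any $r$ general members $D_t$ have a common point. Their intersection avoids $X\setminus X^\circ$, which has dimension less than $r$. Hence the $r$-fold fibre product of $\mathcal D$ over $X^\circ$ dominates $B^r$. So on some analytic open subset of $X^\circ$ there are coordinates $t_1,\dots,t_r$, with values in $B$, such that
\[
y(t_1,\dots,t_r)\in D_{t_1}\cap\dots\cap D_{t_r}.
\]
Lift $y$ and $\xi_i=\xi(t_i)$ to $V$, with $\xi_i$ depending on $t_i$ only. Then $\xi_i$ is a section of $\hT$. Its class $v_i\in T_yX$ is nonzero on a smaller open set, because $r\ge2$. Let $e_i\in\cN$ be the class of $\xi_i'=d\xi_i/dt_i$. Then
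\begin{equation}\label{II}
\II(u,v_i)=dt_i(u)\,e_i .
\end{equation}
On $X^\circ$ this forces $e_i\neq0$. Taking $u=\partial_j=\partial/\partial t_j$ now shows that the $v_i$ are independent. So $y,\xi_1,\dots,\xi_r$ is a frame of $\hT$. The symmetry of $\II$ gives
\begin{equation}\label{sym}
dt_i(v_j)\,e_i=dt_j(v_i)\,e_j .
\end{equation}
After shrinking again, any two of the $e_i$ are proportional either everywhere or nowhere.

Suppose first that $e_1$ and $e_2$ are proportional. Let $\Theta$ be the span of those $v_j$ for which $e_j$ is proportional to them. By (\ref{sym}), $dt_1$ and $dt_2$ vanish on the remaining $v_j$, so they are independent on $\Theta$. Choose a vector field $u$ in $\Theta$ with $dt_1(u)=1$ and $dt_2(u)=0$. Put
\[
\Pi=\hT+\CC\,\xi_2',\qquad \mathrm{rank}\,\Pi=r+2 .
\]
By (\ref{II}) we have $\partial_u\hT\subset\Pi$, and also $\partial_u\xi_2'=0$. Thus the subspace $\Pi_y\subset V$ is constant along each trajectory of $u$. It then contains $\xi(t_1)$ for an open set of values of $t_1$, and hence contains $\Lambda$. Using the frame of $\hT$, we get $\Pi=\CC y+\Lambda$. All derivatives of $y$ lie in $\hT\subset\Pi$, so $\Pi$ is constant. Then $X\subset\PP^{r+1}$, which is excluded.

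So no two of the $e_i$ are proportional. By (\ref{sym}), $v_j$ is then a multiple of $\partial_j$, that is,
\[
\partial_jy=\alpha_j\xi_j+\beta_jy .
\]
Comparing the coefficients of $y$ in the mixed derivatives gives $\partial_i\beta_j=\partial_j\beta_i$. We can therefore rescale $y$ so that all $\beta_j$ vanish. The mixed derivatives then give $\partial_i\alpha_j=0$ for $i\neq j$. Hence
\[
y=a(t_1)+z(t_2,\dots,t_r)
\]
with $z$ nonconstant. The Zariski closure $Z\subset V$ of the set of values of $z$ has positive dimension, and $a(t_1)+Z$ lies in the cone over $D_{t_1}$. Any point at infinity of $Z$ therefore lies in $D_{t_1}$ for an open set of $t_1$. It is a common point of all $D_t$, a contradiction.

\medskip\noindent\emph{Step 2: $D^r=0$.}
Fix a general pair $(\xi,D)$, and let $H$ be the hyperplane class. The point $\xi$ defines a section of $T_X(-1)|_D$. Applying it to local equations of $D$ gives a section of $\cO_D(D-H)$. If this section were nonzero, the nefness of $D$ and $H$ would give
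\[
D^r\geq D^{r-1}H\geq\dots\geq DH^{r-1}>0 .
\]
So it is zero. Thus $\xi$ lies in the tangent space of $D$ at every smooth point, and $D$ is a cone with vertex $\xi$.

Homotheties centred at $\xi$ degenerate any curve in $D$ to a sum of lines through $\xi$, and these lines form an irreducible family. Hence $D|_D$ is numerically equivalent to $mH|_D$ for some $m$. From $0=D^r=m^{r-1}\deg D$ we get $m=0$. So any member $D_t$ that meets $D$ coincides with it.

Replace $B$ by the normalization of its image in the Chow variety. Then $\mathcal D\to X$ is finite and birational, hence an isomorphism. The $D_t$ are thus the fibres of a morphism from $X$ to a smooth curve. A general fibre is a smooth cone, hence a linear space, and so all fibres have degree one. Therefore $X$ is a scroll and the general pair is ordinary, a contradiction.
\end{proof}

\begin{proposition}\label{dim}
$\dim(\Sigma\cap\PP(U))\leq r-1-\ep$.
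\end{proposition}

\begin{proof}
By Proposition \ref{geom}, all components of $\Sigma$ have dimension at most $r$. Let $S$ be a component that is a linear space of dimension at least $r-1$. We claim that $\dim S=r-1$, and that either $S\subset X$ or the projection from $S$ maps $X$ onto a curve. Consider an irreducible family of pairs whose points $\xi$ are dense in $S$.

Suppose that $D$ varies in this family. The pairs $(\xi,y)$ with $y\in D$ form a variety of dimension at least $\dim S+r-1$ that dominates $X$. So $\dim(S\cap\TT_y)\geq\dim S-1$ for general $y$. The projection of $X$ from $S$ then has dimension at most $r-\dim S$. It is not a point, since $X$ lies in no $\PP^{r+1}$. This proves the claim in this case.

Suppose that $D$ is fixed. Then $S\subset\TT_y$ for all $y\in D$. If $\dim S=r$, the Gauss map is constant on $D$. If $\dim S=r-1$ and $D\neq S$, then $\TT_y$ is spanned by $S$ and $y$ for $y\in D\setminus S$. The projection from $S$ has zero differential on $D$, and again the Gauss map is constant on $D$. Both cases contradict Zak's theorem. So $S=D\subset X$, and the claim is proved.

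A component of dimension $r$ would equal some $\TT_b$, contrary to the claim. Hence $\dim\Sigma\leq r-1$, which settles the case $\ep=0$.

Let $\ep=1$. The section $X_\infty=X\cap\PP(U)$ is smooth and connected. It spans $\PP(U)$, because a linear form vanishing on it, divided by $p_0$, is a regular function on $X$. Since $\dim\PP(U)\geq r+1$, the variety $X_\infty$ lies in no $\PP^r$.

Suppose that a component $S$ of dimension $r-1$ lies in $\PP(U)$. By transversality $\PP(U)$ contains no $\TT_b$, so Proposition \ref{geom} shows that $S$ is linear. If $S\subset X$, then $X_\infty=S$. Otherwise $X$ projects from $S$ onto a curve, which meets the image of $\PP(U)$ in finitely many points. Then $X_\infty$ projects to one point. In both cases $X_\infty$ lies in a $\PP^r$, a contradiction.
\end{proof}

If $X$ is not a scroll, then $\Char\subset\Sigma\cap\PP(U)$. The two propositions, with Lemmas \ref{char} and \ref{count}, prove the bound and the assertion about $\Char$ in Theorem \ref{main}(c).

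If $\cO(1)$ is a product of two very ample bundles, its sections separate 2-jets. Then $\II\colon S^2T_yX\to\cN_y$ is injective at every point, so $\II(\cdot,v)$ has rank $r$ for all $v\neq0$. The zeros of $\bar\xi$ are therefore isolated, and $D_\xi=0$ for every $\xi$. Thus $\Char$ is empty and $\mu_k$ is bounded.

Part (d) follows as well. By (c), only curves and scrolls can have a component of $\Char$ that spans $\PP(U)$. For a nonspecial curve, Lemma \ref{char} and Riemann--Roch show that $\Char$ is the image of $\PP(\cT)$. This is the tangent surface for $\ep=0$, and the curve $[dp_1:\dots:dp_n]$ for $\ep=1$. For a nonspecial scroll with ruling $F$ one has $h^0(\cO(F)(1))=n+1+r$, so $\Char\supset X\cap\PP(U)$. Each of these varieties is irreducible and spans $\PP(U)$.

\section{Deformations of scrolls}

Let $\pi\colon X\to C$ be a nonspecial scroll and $E=\pi_*\cO(1)$. Then $E$ has rank $r$ and degree $d$, with $H^0(E)=V^*$ and $H^1(E)=0$. The rulings are the projectivized fibres of $E^*\subset V\otimes\cO_C$.

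For $\ep=1$ no ruling lies in $\PP(U)$, since $X_\infty$ is irreducible and not linear. So in both settings $W=E^*\cap(U\otimes\cO_C)$ is a bundle of rank $r-\ep$ and degree $-d$, and
\[
0\to\pi^*W\to\cT\to(\pi^*T_C)(-1)\to0 .
\]
Hence $(S^m\cT)(1)$ has a filtration with quotients
\begin{equation}\label{pieces}
\pi^*(S^{m-i}W\otimes T_C^{\,i})\otimes\cO(1-i),\qquad i=0,\dots,m .
\end{equation}
Let $\cF_m$ be the subbundle made up of the pieces $i=0,1$, and let $\cR_m$ be the quotient. For $m=2$ compare \cite[\S6]{Me}. The pieces of $\cR_m$ are negative on the rulings, so $\pi_*\cR_m=0$. With (\ref{H1}) this gives
\begin{equation}\label{FR}
0\to H^1(\cF_m)\to Q_{m-1}\to H^1(\cR_m).
\end{equation}

\medskip\noindent\emph{The main term.}
We have $H^i(X,\cF_m)=H^i(C,\pi_*\cF_m)$, and $\pi_*\cF_m$ is an extension of $S^{m-1}W\otimes T_C$ by $S^mW\otimes E$. By Lemma \ref{char} it has no sections for large $m$. Since $\deg S^mW=-d\binom{m+r-\ep-1}{r-\ep}$, Riemann--Roch gives
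\begin{equation}\label{qscroll}
h^1(\cF_m)=(r+1)\,d\,\frac{m^{r-\ep}}{(r-\ep)!}+O(m^{r-\ep-1}).
\end{equation}

\medskip\noindent\emph{The remainder.}
If $r\geq3$, then $R^1\pi_*\cR_m=0$ and so $H^1(\cR_m)=0$.

If $r=2$, the first cohomology of the piece (\ref{pieces}) is zero for $i=2$, and for $i\geq3$ it equals
\[
H^0(C,\,S^{m-i}W\otimes S^{i-3}E^*\otimes\det E^*\otimes T_C^{\,i}).
\]
Both $W$ and $E^*$ are subbundles of a trivial bundle. For $g\geq1$ the line bundle $\det E^*\otimes T_C^{\,i}$ has negative degree, so again $H^1(\cR_m)=0$.

There remains the case $r=2$, $g=0$, where we show that
\begin{equation}\label{rem}
h^1(\cR_m)=O(m^{1-\ep}).
\end{equation}
From the filtration, $\cR_m=S^{m-2}\cT\otimes(\pi^*T_C^{\,2})(-1)$. By Serre duality,
\[
h^1(\cR_m)=h^1(S^{m-2}\cT^*\otimes\cL),\qquad \cL=K_X\otimes(\pi^*K_C^{2})(1),
\]
and $\cL$ has degree $-1$ on the rulings. Let $\PP(\cT)$ be the bundle of lines in $\cT$, with its natural map $\tau\colon\PP(\cT)\to\PP(U)$, and pull $\cL$ back to it. By the Leray sequence and Serre vanishing, for large $m$
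\[
h^1(\cR_m)=h^0\big(\PP(U),\,R^1\tau_*\cL\otimes\cO(m-2)\big).
\]
The scheme $\tau^{-1}(\xi)$ is the zero scheme of $\bar\xi$, of dimension at most one. So $R^1\tau_*$ is right exact, and the fibre of $R^1\tau_*\cL$ at $\xi$ is
\[
H^1(\tau^{-1}(\xi),\cL)=H^1(D_\xi,\cL).
\]
This vanishes when $D_\xi$ is zero or a single reduced ruling.

For $\xi\notin\Sigma$, the only other possibility is that $D_\xi$ is a multiple ruling $F\ni\xi$. In that case the derivative of $\bar\xi$ vanishes along $F$, so $F\subset X\setminus X^\circ$. There are only finitely many such rulings. By Proposition \ref{dim}, the support of $R^1\tau_*\cL$ has dimension at most $1-\ep$. This proves (\ref{rem}).

\medskip\noindent\emph{Construction of solutions.}
We now realize all classes in $H^1(\cF_m)$. Use the cover $C_\pm$ of section 4, and trivialize $E$ over the disc, with fibre coordinates $w=(w_1,\dots,w_r)$. For $\ep=1$ take $p_0$ as the first frame vector. Points of the cone over $X$ are the functionals $x\mapsto\kappa\cdot x(\lambda)$ with $\kappa\in\CC^r$. Sections of $\pi_*\cF_m$ over the annulus have the form
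\begin{equation}\label{cocycle}
\kappa\cdot\big(a(\lambda,x(\lambda))-b(\lambda,x(\lambda))\,x'(\lambda)\big).
\end{equation}
Here the vector $a(\lambda,w)$ and the scalar $b(\lambda,w)$ are homogeneous polynomials in $w$ of degrees $m$ and $m-1$. They are independent of $w_1$ if $\ep=1$.

Associate with (\ref{cocycle}) the vector field $a\cdot\partial_w+b\,\partial_\lambda$ on the total space of $E$. Its flow fixes the zero section and acts trivially on the normal bundle. Given finitely many such fields, reglue by the flow of their linear combination with coefficients $s$. This gives manifolds $Y_s\supset C$ of dimension $r+1$.

Since $H^1(E)=0$, Kodaira's theorem provides manifolds $M_s$ of nearby curves $w=w^\pm(x,\lambda;s)$. Choose the coordinates $x$ as in section 4, using translation by $p_0$ when $\ep=1$. Define $\Gamma_s$ by (\ref{Gamma}), with $\kappa\cdot d_xw^\pm$ in place of $\kappa\,d_xw^\pm$. The charts agree, because this covector is the pairing of a conormal vector of the curve with its variation. As before, $\Gamma_s$ is a deformation of $X$ covered by Lagrangian graphs. Differentiating the gluing condition gives $\dot w^--\dot w^+=a-b\,x'$. So the infinitesimal deformation has the class (\ref{cocycle}).

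Theorem \ref{main}(b) now follows from Lemma \ref{count} and (\ref{FR})--(\ref{rem}).

\medskip
For ruled surfaces and $\ep=0$ the count is $3d$ functions of three variables. The structures of \cite{FK2} are those for which $\Gamma$ is a union of conormal bundles of submanifolds of codimension two. They are coisotropic. Our solutions are of this kind, the submanifolds being $w^\pm(x,\lambda)=\mathrm{const}$ for fixed $\lambda$. A scroll $S_{k,l}$ with $|k-l|\leq1$ keeps its type under small deformations. So for all such scrolls with $k+l\ge3$, the structures of \cite{FK2} depend on $3(k+l)$ functions of three variables. The first two values are the $9$ and $12$ found there.

\section{Deformations of inner projections}

It remains to show that the order in Theorem \ref{main}(c) is attained. Let $X'\subset\PP(V\oplus\CC)$ be the cubic Veronese image of $\PP^r$, $r\geq2$, placed so that it contains $o=[0:1]$. Projection from $o$ embeds the blow-up of $X'$ at $o$ as a linearly normal variety $X\subset\PP(V)$. The exceptional divisor is a linear space $F=\PP(W')$, where $W'\oplus\CC$ is the tangent space to the cone over $X'$ at $o$. All lines of $X$ lie in $F$, so $X$ is not a scroll. The last coordinate $\sigma$ is a rational section of $\cO_X(1)$ with a simple pole along $F$.

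Consider the condition
\begin{equation}\label{HJ}
[-d\Psi(x):1]\in X',\qquad d\Psi(0)=0,
\end{equation}
on a function $\Psi(x)$. Near $o$, in the chart $\sigma=1$, the variety $X'$ is a graph $p''=f(p')$, where $p'$ consists of $r$ of the coordinates $p_i$. So (\ref{HJ}) is the Hamilton--Jacobi system $\Psi_{x''}=-f(-\Psi_{x'})$. Its Hamiltonians are independent of $x$, so they commute. It has a unique holomorphic solution for any initial data on $x''=0$ that vanish to second order at the origin.

As initial data take the restriction of $\sum s_a\psi_a$, where $\psi_a\in S^{m_a}(W'\cap U)$ and $m_a\geq2$. The linearized system says that $d\dot\Psi\in W'$. Hence $\partial\Psi/\partial s_a=\psi_a$ at $s=0$. For $\ep=1$ we have $F\not\subset\PP(U)$, so we may include $p_0$ in $p'$. Then $\Psi$ is independent of $x_0$ by uniqueness.

Let $X_x$ be the image of $X'$ under the projection
\[
(p,\sigma)\mapsto p+\sigma\,d\Psi(x).
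\]
By (\ref{HJ}), its centre is a point of $X'$ close to $o$. So the $X_x$ form a smooth family of embedded blow-ups, with $X_0=X$. A dense subset of $\Gamma$ is covered by the graphs of $d(x(p)+\sigma\Psi)$, so the deformation is coisotropic.

Its $s_a$-derivative is $\delta(\sigma\psi_a)$. Suppose that $\delta(\sigma\psi)=\delta h$, with $\psi\in S^m(W'\cap U)$ and $h\in S^mU\otimes V^*$. Then $\sigma\psi-h$ is a section of $S^m\cT\otimes\cO(F)(1)$. For large $m$ it is zero by Lemma \ref{char}. Since $\sigma$ has a pole, this forces $\psi=0$. Thus $S^m(W'\cap U)$ injects into $Q_{m-1}$ for large $m$, and Lemma \ref{count} gives
\[
\mu_k\geq\frac{k^{r-\ep}}{(r-\ep)!}-O(1).
\]
This completes the proof of Theorem \ref{main}.

\section{Conclusion}

The dKP and genus 1 KP examples of \cite{KO} belong to a series of unobstructed central systems, one for each nonspecial curve. All jets of their solutions are produced by the Riemann--Hilbert problem (\ref{RH}). Among smooth nonspecial varieties of higher dimension, scrolls over curves are the only ones whose deformations involve functions of $r+1-\ep$ variables. They are also the only ones whose characteristic variety has a component spanning the space of wave vectors.

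For special curves and special scrolls we have obtained upper bounds only. Singular varieties, embeddings by incomplete linear systems and the noncanonical Poisson structures discussed in \cite{KO} are not covered.

\end{document}
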